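\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[bookmarks=true]{hyperref}

\title{Hecke operators and the automorphisms of the non-split Cartan modular curve of level 11}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{xthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\QQbar}{\overline{\mathbf{Q}}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the exotic involution of the modular curve $X_{ns}(11)$ is the operator $T_2+T_3+w-1$.
This gives a short proof that the automorphism group of the curve is Klein's four group.
It also allows the equations of the curve to be found by hand.
\end{abstract}

\section*{\large Introduction}

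A non-split Cartan subgroup of ${\rm GL}_2(\FF_p)$ determines a modular curve $X_{ns}(p)$ over~$\QQ$,
and its normalizer determines the {\it modular involution} $w$ of this curve. For primes $p\le 7$ the genus is at
most~$1$. For $p\ge 13$ the only automorphisms are $1$ and~$w$. See~\cite{DLM}. In the remaining case $p=11$
the genus is~$4$, and Dose, Fern\'andez, Gonz\'alez and Schoof~\cite{DFGS} discovered an additional, ``exotic"
involution. This note contains a simpler proof of their result.

\begin{xthm}
Over $\CC$, the curve $X_{ns}(11)$ has exactly four automorphisms $1$, $w$, $\varrho$, $w\varrho$, and they form
Klein's four group. The curve has the model
$$Y^2+Y=X^3-X^2-7X+10,\qquad T^2=-(4X^3+7X^2-6X+19)$$
over $\QQ$, on which $w(X,Y,T)=(X,Y,-T)$ and $\varrho(X,Y,T)=(X,-1-Y,T)$.
\end{xthm}

In~\cite{DFGS} the involution $\varrho$ is read off from the equations. These are computed there from Halberstadt's
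formula~\cite{HALB} for a $j$--map of degree~$55$, and in~\cite{FG} from expansions of Siegel functions.
Further automorphisms are excluded in~\cite{DFGS} by means of explicit maps to four elliptic curves.
Like that paper, we start from the splitting of the Jacobian. However, we determine the group without
equations for $X_{ns}(11)$ or for any map: a small table of traces of Frobenius suffices.

In section~\ref{end} we obtain $\varrho$ by adding rows of this table. In section~\ref{aut} we use the same table to
exclude other automorphisms. Section~\ref{equ} serves only to compute the coefficients of the second
equation, and nothing else depends on it.

\section{\large Endomorphisms}\label{end}

This section constructs $\varrho$ as an endomorphism of the Jacobian $J$ of $X_{ns}(11)$.

Fix a non-split Cartan subgroup $U\subset{\rm GL}_2(\FF_{11})$, with normalizer $U^+$. Away from the cusps,
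a point of $X_{ns}(11)$ is an elliptic curve $E$ with an isomorphism $\phi\colon E[11]\to\FF_{11}^2$, taken up to
isomorphism and up to the action of~$U$. The group $U^+/U$ acts through~$w$, and we write
$\pi\colon X_{ns}(11)\to X_{ns}^+(11)$ for the quotient map. For a prime $\ell\ne11$, the Hecke correspondence
$T_\ell$ sends $(E,\phi)$ to the sum of its $\ell+1$ quotients by subgroups of order~$\ell$, with the induced level
structures. It is defined over~$\QQ$.

Chen~\cite{CHEN} proved that $J$ is $\QQ$--isogenous to the new part of $J_0(121)$. By~\cite{CRE}, it is therefore
$\QQ$--isogenous to the product of the curves
$$
\begin{array}{ll}
A:\ v^2+uv+v=u^3+u^2-30u-76,\quad & B:\ v^2+v=u^3-u^2-7u+10,\\[4pt]
C:\ v^2+uv=u^3+u^2-2u-7, & D:\ v^2+v=u^3-u^2-40u-221,
\end{array}
$$
no two of which are isogenous over~$\QQ$. So an endomorphism of $J$ defined over $\QQ$ is given by four integers,
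one for each factor. Ligozat~\cite{LIG} showed that $X_{ns}^+(11)$ is isomorphic to $B$ over~$\QQ$. Hence $w$ is
$1$ on $B$ and $-1$ on the other factors. As $U$ contains the scalars, the Eichler--Shimura relation says that
$T_\ell$ reduces modulo $\ell$ to the sum of Frobenius and its transpose. See~\cite{DLM}, Section~2.
Thus $T_\ell$ acts on a factor $E$ as $\ell+1-\#E(\FF_\ell)$. Counting points, or consulting~\cite{CRE}, we find:
$$
\begin{array}{c|rrrr}
 & A & B & C & D\\ \hline
w   & -1 &  1 & -1 & -1\\
T_2 & -1 &  0 &  1 &  2\\
T_3 &  2 & -1 &  2 & -1\\
T_7 &  2 &  0 & -2 &  2
\end{array}
$$

We use Torelli's theorem in the following form (\cite{MIL}, Theorem~12.1). Over an algebraically closed field, the
automorphism group of a curve of genus at least $2$ injects into that of its canonically polarized Jacobian, and every
element of the latter group is, up to sign, in the image.

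\begin{prop}\label{hecke}
There is an involution $\varrho$ of $X_{ns}(11)$, defined over $\QQ$, that acts on $J$ as $T_2+T_3+w-1$.
The group $V=\langle w,\varrho\rangle$ is Klein's four group.
\end{prop}

\noindent{\bf Proof.}\, The table gives
$$T_2+T_3+w-1\,=\,(-1,-1,1,-1).$$
So this endomorphism of $J$ is an automorphism of order~$2$. The pull-back of the canonical polarization to
$A\times B\times C\times D$ is defined over~$\QQ$, hence diagonal, hence invariant under changes of sign.
By Torelli's theorem, one of $\pm(-1,-1,1,-1)$ comes from an involution $\varrho$ of the curve. It cannot be
$(1,1,-1,1)$, since by the Hurwitz formula a curve of genus $4$ is not a double cover of a curve of genus~$3$.
By the injectivity in Torelli's theorem, $\varrho$ is defined over $\QQ$ and commutes with~$w$.
Clearly $\varrho\ne w$. \qed

\begin{cor}\label{model}
For some cubic polynomial $g\in\QQ[X]$, the curve $X_{ns}(11)$ has the model
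$$Y^2+Y=X^3-X^2-7X+10,\qquad T^2=g(X),$$
on which $w(X,Y,T)=(X,Y,-T)$ and $\varrho(X,Y,T)=(X,-1-Y,T)$.
\end{cor}

\noindent{\bf Proof.}\, The action on $J$ shows that the quotients by $w$, $\varrho$, $w\varrho$ and $V$ have genus
$1$, $1$, $2$ and~$0$. So $w$, $\varrho$ and $w\varrho$ have $6$, $6$ and $2$ fixed points. Stabilizers of points are
cyclic, so the fixed points of $w\varrho$ form a single $V$--orbit. This is a rational point of $X_{ns}(11)/V$, above
which both genus $1$ quotients ramify. We take the point above it as the origin $O$ on each of them. They become
elliptic curves over~$\QQ$, and $X_{ns}(11)/V$ is the quotient of each by~$\pm1$. The first one is isomorphic to~$B$.
Let $X,Y$ be its Weierstrass coordinates. The second one is then a double cover of the $X$--line branched at
infinity, so it has an equation $T^2=g(X)$. The two function fields together generate that of~$X_{ns}(11)$. \qed

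\section{\large Equations}\label{equ}

Here we compute $g$. Its roots are the values of $X$ at the six fixed points of~$w$. These points have
$j$--invariant $1728$ (\cite{BAR}, Proposition~7.10), and we locate them by applying~$T_2$.

Let $\psi\colon X_{ns}(11)\to C'$ be the quotient by $\varrho$, so that $\psi w=-\psi$. The elliptic curve $C'$ is
$\QQ$--isogenous to~$C$. By~\cite{CRE}, this isogeny class consists of $C$, with $j$--invariant $-11^2$, and one other
curve, with $j$--invariant $-11\cdot131^3$. Neither has a non-zero rational point. For a point $z$ of $X_{ns}(11)$,
write $T_2z=z_0+z_1+z_2$. Since $T_2$ is $0$ on $B$ and $1$ on~$C$, the morphisms $\sum\pi(z_k)$ and
$\sum\psi(z_k)-\psi(z)$ are constant, and their values are rational points. So, for a fixed $Q\in B(\QQ)$,
\begin{equation}\label{sums}
\pi(z_0)+\pi(z_1)+\pi(z_2)=Q,\qquad \psi(z_0)+\psi(z_1)+\psi(z_2)=\psi(z).
\end{equation}

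Put $y=2Y+1$. As in~\cite{DFGS}, we describe differentials through the quotient curves. The factor $C$ contributes
$\omega_C=dX/T$. The differential $\omega_A$ contributed by $A$ is invariant under~$w\varrho$. So it comes from the
genus $2$ curve with coordinates $X$ and~$yT$, and has the form $(a+bX)\,dX/(yT)$. At the two points where
$X=\infty$, the differentials $dX/T$, $X\,dX/(yT)$ and $dX/(yT)$ vanish to order $0$, $1$ and~$3$. The last one has
no other zeroes.

\begin{prop}\label{cubic}
In Corollary~{\rm\ref{model}} one can take $g(X)=-(4X^3+7X^2-6X+19)$.
\end{prop}

\noindent{\bf Proof.}\, Let $z=(E,\phi)$, where $E=\CC/\ZZ[i]$ and $i$ acts on $E[11]$ through~$U^+$. Put
$\varepsilon=1$ if $i$ acts through $U$, and $\varepsilon=w$ otherwise. Let $z_0$ correspond to the isogeny $1+i$.
The points $z_1$ and $z_2$ then have $j$--invariant $j(2i)\ne0,1728$. Deforming $E$ to $\CC/(\ZZ+\tau\ZZ)$, we get
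points $z(t)$ and $z_k(t)$ that depend holomorphically on $t=(\tau-i)/(\tau+i)$, and $t\mapsto z_1(t)$ is a local
isomorphism at~$0$. The substitution $\tau\mapsto-1/\tau$ sends $t$ to $-t$. It induces the automorphism $\pm i$
of~$E$, which exchanges the kernels belonging to $z_1$ and~$z_2$. Hence $z(-t)=\varepsilon z(t)$ and
$z_2(t)=\varepsilon z_1(-t)$. For every regular differential $\omega$ this gives
\begin{equation}\label{local}
z(t)^*\,T_2^*\omega\,=\,z_0(t)^*\omega+z_1(t)^*\omega+z_1(-t)^*\varepsilon^*\omega .
\end{equation}

\smallskip
\noindent{\it The case $\varepsilon=1$ shows that $Q\ne O$ and that we may take $\omega_A=dX/(yT)$.}\,
This case occurs because $11$ is inert in $\ZZ[i]$. We have $z_0=z$ and $z_1=z_2$, so $2\psi(z_1)=O$
by~(\ref{sums}). Thus $\psi(wz_1)=\psi(z_1)$, and $z_1$ is fixed by $w$ or by~$w\varrho$. Its $j$--invariant rules
out~$w$. Therefore $\pi(z_1)=O$ and $Q=\pi(z)$. These two points are distinct, as their $j$--invariants are.

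The isogeny $1+i$ deforms to $\tau\mapsto(\tau-1)/(\tau+1)$, which is $t\mapsto-it$. Since $j$ is unramified at~$z$,
it follows that $z_0(t)=z(-it)$. Now take $\omega=\omega_A$ in~(\ref{local}). Because $T_2^*\omega_A=-\omega_A$ and
$(-i)^2=-1$, the left side has the same coefficient of $t\,dt$ as the first term on the right. The other two terms
have equal coefficients of $t\,dt$, which must therefore vanish. So $\omega_A$ does not have a simple zero at~$z_1$,
and $b=0$.

\smallskip
\noindent{\it The case $\varepsilon=w$ expresses $g$ in terms of $Q$.}\,
Now $z$ is any fixed point of~$w$, and $z_2=wz_1$. By~(\ref{sums}) we have $\psi(z_0)=\psi(z)$. No associate of $1+i$
acts through~$U$, because its square $\pm2i$ does not. So $z_0\ne z$, and hence $z_0=\varrho z$. Put $c=y(z_0)$ and
$$\omega\,=\,\omega_C-c\,\omega_A\,=\,(y-c)\,\omega_A.$$
The zeroes of $\omega$ are the points where $y=c$. The operators $T_2$ and $\varrho$ agree on $A$ and on~$C$, so
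$T_2^*\omega=\varrho^*\omega$ vanishes at~$z$. At $t=0$, the left side of~(\ref{local}) and the first term on the right
are thus zero, while the other two terms are equal because $w^*\omega=-\omega$. We conclude that $y(z_1)=c$.

So the line $y=c$ passes through the points $P_0=\pi(z_0)$ and $P_1=\pi(z_1)$ of~$B$, which have different
$j$--invariants. Let $P'$ be the third point of intersection. By~(\ref{sums}),
$$P_1-P'\,=\,P_0+2P_1\,=\,Q\,\ne\,O.$$
In the coordinate $x=X-\frac13$ the curve $B$ is $y^2=4(x^3+mx+n)$, with $m=-\frac{22}{3}$ and $n=\frac{847}{108}$.
Let $x_0$, $x_1$, $x'$ and $\xi$ be the $x$--coordinates of $P_0$, $P_1$, $P'$ and~$Q$. The first three are the roots
of $x^3+mx+n-c^2/4$, so $(x_1-x')^2=-3x_0^2-4m$. The addition formula for $P_1-P'$ reads
$$\xi\,=\,\frac{c^2}{(x_1-x')^2}-x_1-x'\,=\,x_0-\frac{4(x_0^3+mx_0+n)}{3x_0^2+4m}\,.$$
As $z$ runs over the fixed points of $w$, so does $z_0$. Clearing the denominator, we see that $g$ is a constant
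multiple of
$$x^3+3\xi x^2+r,\qquad\hbox{where }\ r=4(m\xi+n).$$

\smallskip
\noindent{\it The $j$--invariant of $C'$ determines $\xi$.}\,
The cubic just found gives $j(C')=-6912\,\xi^6/(r^2+4r\xi^3)$. So $\xi\ne0$ and
$$1-\frac{1728}{j(C')}\,=\,\Big(1+\frac{r}{2\xi^3}\Big)^2.$$
For $j(C')=-11\cdot131^3$ the left side has odd valuation at~$131$, which is impossible. Hence $C'\cong C$ and
$1+r/(2\xi^3)=\pm43/11$. With $\xi=11s/18$ we have $r=121(7-4s)/27$, and the two signs lead to
$$(2s-3)(4s^2+6s+63)=0\qquad\hbox{and}\qquad s^3-8s+14=0.$$
The only rational solution is $s=3/2$. Thus $\xi=11/12$, $r=121/27$ and
$$4(x^3+3\xi x^2+r)\,=\,4X^3+7X^2-6X+19.$$
Finally, the substitution $X=-1-u$, $T=2v+u$ turns $T^2=-(4X^3+7X^2-6X+19)$ into the equation of~$C$. No non-trivial
quadratic twist of $C$ is isomorphic to $C$ over~$\QQ$. So $g$ is as stated up to a square factor, which we absorb
into~$T$. \qed

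\section{\large Automorphisms}\label{aut}

It remains to show that the automorphism group $G$ of $X_{ns}(11)$ over $\CC$ has order at most~$4$. This group is
finite, so its elements are defined over~$\QQbar$.

By the last row of the table, $B$ is supersingular at~$7$, while $A$, $C$ and $D$ are ordinary. So $B$ is not isogenous
to any of them over~$\QQbar$. Every element of $G$ therefore preserves the two abelian subvarieties of $J$ on which
$w$ is $1$ and~$-1$, and hence commutes with~$w$. It follows that $G/\langle w\rangle$ acts faithfully on the curve
$X_{ns}^+(11)\cong B$ and permutes the six branch points of~$\pi$.

The translations in $G/\langle w\rangle$ form a Galois stable subgroup $N$ of $B(\QQbar)$. It acts freely on the branch
points, so its order divides~$6$. If $N$ were not trivial, then $B[2]$ or $B[3]$ would contain a Galois stable line.
But by the table, the Frobenius elements at $3$ and $7$ have characteristic polynomials $x^2+x+3$ and $x^2+7$ on~$B$.
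The first is irreducible modulo~$2$ and the second is irreducible modulo~$3$. So $N$ is trivial.

Consequently $G/\langle w\rangle$ embeds in the group of automorphisms of $B$ modulo translations. This group is
$\{\pm1\}$, because $j(B)=-2^{15}$ is neither $0$ nor~$1728$. Hence $\#G\le4$, and $G=V$ by Proposition~\ref{hecke}.
The formulas in the theorem are those of Corollary~\ref{model} and Proposition~\ref{cubic}, so the proof is
complete. \qed

\begin{thebibliography}{9}

\bibitem{BAR} B.~Baran, Normalizers of non-split Cartan subgroups, modular curves, and the class number one problem,
{\it J. Number Theory} {\bf 130} (2010), 2753--2772.

\bibitem{CHEN} I.~Chen, The Jacobians of non-split Cartan modular curves,
{\it Proc. London Math. Soc.} (3) {\bf 77} (1998), 1--38.

\bibitem{CRE} J.~E.~Cremona, {\it Algorithms for modular elliptic curves}, second edition,
Cambridge University Press, 1997.

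\bibitem{DFGS} V.~Dose, J.~Fern\'andez, J.~Gonz\'alez and R.~Schoof, The automorphism group of the non-split Cartan
modular curve of level 11, {\it J. Algebra} {\bf 417} (2014), 95--102; arXiv:1403.6254.

\bibitem{DLM} V.~Dose, G.~Lido and P.~Mercuri, Automorphisms of Cartan modular curves of prime and composite level,
{\it Algebra Number Theory} {\bf 16} (2022), no.~6; arXiv:2005.09009.

\bibitem{FG} J.~Fern\'andez and J.~Gonz\'alez, Functions and differentials on the non-split Cartan modular curve of
level 11, {\it Math. Comp.} {\bf 86} (2017), 437--454.

\bibitem{HALB} E.~Halberstadt, Sur la courbe modulaire $X_{\text{nd\'ep}}(11)$,
{\it Experiment. Math.} {\bf 7} (1998), 163--174.

\bibitem{LIG} G.~Ligozat, Courbes modulaires de niveau 11, in {\it Modular functions of one variable V},
Lecture Notes in Math. {\bf 601}, Springer, 1977, 149--237.

\bibitem{MIL} J.~S.~Milne, Jacobian varieties, in {\it Arithmetic geometry} (G.~Cornell and J.~H.~Silverman, eds.),
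Springer, 1986, 167--212.

\end{thebibliography}

\end{document}
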